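\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\tX}{\tilde\Xi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

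\title{Exact Phase Transitions for Parallel Acquisition\\ and a Matrix-Valued Gaussian Min--Max Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, how many Gaussian measurements a system of $C$ sensors needs to recover a signal by convex optimization. The sensor profiles and the convex regularizer are arbitrary, and the sensors may use independent sensing matrices (distinct sampling) or share a single one (identical sampling). The threshold is a matrix-valued analogue of the statistical dimension of the descent cone. Among the consequences is that identical sampling with any diagonal profiles in general position, however ill-conditioned, divides the Donoho--Tanner threshold by exactly $C$ on random supports, once basis pursuit is suitably weighted. The main tool is a nonasymptotic convex Gaussian min--max theorem for matrix-valued variables, a setting in which Gordon's comparison argument breaks down. We prove it by showing that a convex problem can be solved with few matrix--vector products.
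\end{abstract}

\section{Introduction}

Suppose that a structured signal $x\in\R^N$ is measured by one Gaussian matrix and reconstructed by minimizing a convex function. The outcome is understood precisely. Recovery fails below a certain number of measurements and succeeds above it, and this number is the statistical dimension of a descent cone \cite{ALMT}. For sparse vectors and the $\ell^1$-norm it gives the Donoho--Tanner curve \cite{DT}.

The purpose of this paper is to prove the corresponding result for \emph{parallel acquisition}, in which $C$ sensors observe the same signal:
\begin{equation}\label{model}
y_c=A_cH_cx,\qquad c=1,\ldots,C.
\end{equation}
Here $A_c\in\R^{p\times n}$ is a sensing matrix and $H_c\in\R^{n\times N}$ is a known \emph{sensor profile}, such as a coil sensitivity, a filter or a change of viewpoint. Chun \& Adcock \cite{CA} asked when the number $p$ of measurements per sensor can fall like $1/C$. They gave sufficient conditions, up to constants and logarithmic factors. When the sensors share one sensing matrix, their optimal guarantee requires piecewise constant profiles, whereas their experiments show sharp transitions and a linear gain well outside that class. For Gaussian sensing, we locate the transition for every choice of profiles.

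\subsection{Measurement model and recovery algorithm}

Each $A_c$ has independent $N(0,1)$ entries, and $m=Cp$ is the total number of measurements. Following \cite{CA}, sampling is \emph{identical} if $A_1=\cdots=A_C$ and \emph{distinct} if these matrices are independent. We assume only that the $H_c$ have no common nonzero null vector. Given a convex function $f:\R^N\to\R$, the recovery algorithm is
\begin{equation}\label{alg}
\min_{z\in\R^N} f(z)\quad\text{subject to}\quad A_cH_cz=y_c,\quad c=1,\ldots,C.
\end{equation}
We say that $x$ is \emph{robustly recovered} if there is a $\kappa<\infty$ such that
\[
\|z-x\|\le\kappa\sum_{c=1}^C\|A_cH_c(z-x)\|\qquad\text{whenever } f(z)\le f(x).
\]
This implies that $x$ is the unique solution of \eqref{alg}. For polyhedral $f$, such as an $\ell^1$-norm in any transform domain or the anisotropic total variation, the two properties are equivalent.

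\subsection{Contributions}

Our main result, Theorem \ref{t:main}, states that robust recovery has a sharp transition at $p=\delta(K)$. Here $K$ is the descent cone of $f$ at $x$, lifted by the profiles to a cone of matrices with $C$ columns, and $\delta(K)$ is its \emph{matrix statistical dimension} (Definition \ref{d:dim}). The relative width of the transition is at most of order $(C^6L/p)^{1/4}$, where $L$ is a logarithmic factor. By definition $\delta(K)$ is an infimum. Theorem \ref{t:dual} expresses it exactly as a supremum, so that it can be estimated from both sides.

The transition follows from Theorem \ref{t:comp}, which compares a convex problem involving $AX$, with $A$ Gaussian and $X$ a matrix, to a problem involving only two Gaussian matrices with $C$ columns each. No separability, smoothness, strong convexity or uniqueness is assumed.

\subsubsection{Distinct sampling}
Here the threshold reduces to a problem of maximizing the least of $C$ scalar correlations (Corollary \ref{c:distinct}).

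\subsubsection{Identical sampling}
Let $\delta_1$ be the threshold of a single Gaussian sensor with the identity as its profile. For any diagonal profiles in general position and a random support, a weighted $\ell^1$-norm has its transition at $p\sim\delta_1/C$ (Corollary \ref{c:diag}). The weights depend only on the profiles. The unweighted norm achieves the same for random circulant profiles with unimodular eigenvalues (Corollary \ref{c:circ}). This explains, in the real-valued setting, the agreement between identical and distinct sampling that was observed and left open in \cite[\S5.2.2]{CA}.

\subsection{Relation to previous work}

Guarantees for parallel acquisition and block sampling appear in \cite{CA,CA2,BBW,ABB}. Those works treat more general sensing distributions than ours, and give sufficient conditions with unspecified constants and logarithmic factors.

For $C=1$, success above the threshold follows from Gordon's escape theorem \cite{Gordon,CRPW}, and failure below it is proved in \cite{ALMT}; see also \cite{Stojnic}. The scalar convex Gaussian min--max theorem is formulated in \cite{TOH}. These results do not cover identical sampling. The null space is then $\ker A\otimes\R^C$, which is far from uniformly distributed. Moreover, Gordon's argument would need $\tr[(I-Y^TY')(I-X'^TX)]\ge0$ for all matrices $X,X',Y,Y'$ with $C$ orthonormal columns, and this is false for $C\ge2$. The lack of a matrix-valued theorem is also a known obstacle in multiclass learning \cite{TOS}.

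Comparison theorems for several independent Gaussian matrices, which is the situation of distinct sampling, are given in \cite{ABGVH}. Limiting formulas for matrix-valued estimators have been obtained by approximate message passing \cite{Loureiro} and by the Kac--Rice formula \cite{AMS}. The closest precedent that we know for Theorem \ref{t:comp} is the min--max comparison for repeated features of Bosch \& Panahi \cite{BP}, which they use to compute limiting learning curves. We are not aware of an earlier nonasymptotic two-sided comparison for arbitrary convex problems, or of a formula for the threshold of a general cone when $C\ge2$.

Several ingredients of our proof are borrowed. Conditioning a Gaussian matrix on adaptive queries, and studying a convex program through an algorithm that solves it, come from the analysis of message passing \cite{Bolthausen,BM}. Lemma \ref{l:query} is a version of that technique, close to the one in \cite{LW}. The algorithm in \S\ref{ss:comp} is a subspace method with orthogonal subgradients, as in \cite{DrT}. The weights in Corollary \ref{c:diag} come from Forster's theorem \cite{Forster}.

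\section{Abstract framework and main results}

\subsection{Notation}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the Euclidean or Frobenius norm and inner product, $\|\cdot\|_\op$ for the operator norm and $\|\cdot\|_*$ for the nuclear norm. We set $|X|=(X^TX)^{1/2}$. A \emph{contraction} is a matrix of operator norm at most one. The set of $k\times C$ matrices with orthonormal columns is $\cO(k,C)$, and $\cP$ is the set of positive semidefinite $C\times C$ matrices of trace one. The polar of a cone $K$ is $K^\circ$, and $\Pi_K$ is the projection onto $K$. A \emph{Gaussian} vector or matrix has independent $N(0,1)$ entries. Constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ are absolute, and in a hypothesis $\gtrsim$ means that the constant is sufficiently large.

\subsection{Background}

We use three standard facts, valid for $t>0$; see \cite[Chpts.\ 8, 9]{FR} and \cite{Gordon}.
\begin{itemize}
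\item[(G1)] A $\lambda$-Lipschitz function of a Gaussian vector has variance at most $\lambda^2$. It is within $\lambda t$ of its mean with probability at least $1-2e^{-t^2/2}$.
\item[(G2)] If $a\ge b$, all singular values of an $a\times b$ Gaussian matrix are within $\sqrt b+t$ of $\sqrt a$ with probability at least $1-2e^{-t^2/2}$.
\item[(G3)] Let $\mathcal U$ be a closed subset of the unit sphere and $g$ a Gaussian vector. If $\sqrt{k-1}>\E\sup_{u\in\mathcal U}\ip gu+t$, then the kernel of a Gaussian matrix with $k$ rows misses $\mathcal U$ with probability at least $1-e^{-t^2/2}$.
\end{itemize}

\subsection{Abstract framework}\label{ss:framework}

Let $K_0$ be the closure of the descent cone $\{t(z-x):t\ge0,\ f(z)\le f(x)\}$. Robust recovery holds exactly when no nonzero element of $K_0$ is annihilated by all the $A_cH_c$. For identical sampling, set
\[
\cH z=[\,H_1z\,|\cdots|\,H_Cz\,]\in\R^{n\times C},\qquad K=\cH K_0,\qquad A=A_1 .
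\]
Since $\cH$ is injective, $K$ is a closed convex cone, and robust recovery is equivalent to
\begin{equation}\label{event}
\{X\in K:AX=0\}=\{0\}.
\end{equation}
Distinct sampling has the same form with $n$ replaced by $Cn$. We take $A=[A_1|\cdots|A_C]$ and let $\cH z$ be block diagonal with blocks $H_1z,\ldots,H_Cz$.

\begin{definition}[Matrix statistical dimension]\label{d:dim}
Let $K\subseteq\R^{n\times C}$ be a closed convex cone and let $\Gamma\in\R^{n\times C}$ be Gaussian. For invertible $T\in\R^{C\times C}$ and invertible $P\in\cP$, put
\[
w_{T,P}(\Gamma)=\sup\big\{\ip{\Gamma}{XT}:X\in K,\ \|XTP^{-1/2}\|\le1\big\}.
\]
The matrix statistical dimension of $K$ is
\[
\delta(K)=\inf_T\,\sup_P\ \E\,w_{T,P}(\Gamma)^2 .
\]
\end{definition}

For $C=1$ this is the statistical dimension $\E\|\Pi_K\Gamma\|^2$ of \cite{ALMT}. The matrix $T$ forms linear combinations of the sensor outputs, which does not change \eqref{event}. The matrix $P$ puts weight on the combinations that are most heavily loaded.

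\subsection{Main theorems}

\begin{theorem}[Phase transition]\label{t:main}
Let $K\subseteq\R^{n\times C}$ be a closed convex cone and let $A\in\R^{p\times n}$ be Gaussian. Let $0<\theta,\epsilon<1$ and suppose that
\begin{equation}\label{size}
p\gtrsim\theta^{-4}C^6L,\qquad L=\log\big((n+p+C)/\epsilon\big).
\end{equation}
\begin{itemize}
\item[(i)] If $\delta(K)<(1-\theta)p$, then \eqref{event} holds with probability at least $1-\epsilon$.
\item[(ii)] If $\delta(K)>(1+\theta)p$, then \eqref{event} fails with probability at least $1-\epsilon$.
\end{itemize}
\end{theorem}

For a square-integrable random matrix $X$ defined jointly with $\Gamma$, write
\[
S(X)=\E\,X^TX,\qquad B(X)=\E\,\Gamma^TX .
\]

\begin{theorem}[Dual formula]\label{t:dual}
If $K\ne\{0\}$, then $\delta(K)$ is the supremum of all $q\ge0$ for which some square-integrable random $X\in K$ satisfies
\begin{equation}\label{witness}
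S(X)\neq0,\qquad B(X)^TB(X)\succeq q\,S(X).
\end{equation}
\end{theorem}

We now state the comparison theorem. Let $\cD\subset\R^{n\times C}\times\R^{p\times C}$ be a nonempty compact convex set whose elements $(X,Z)$ satisfy $\|X\|\le1$ and $\|Z\|\le\zeta$. Let $F:\cD\to\R$ be continuous and convex. For independent Gaussian $A\in\R^{p\times n}$, $\Gamma\in\R^{n\times C}$ and $\Xi\in\R^{p\times C}$, define
\begin{align}
\Phi(A)&=\min_{(X,Z)\in\cD}\ F(X,Z)+\|AX-Z\|,\label{primary}\\
\phi(\Gamma,\Xi)&=\min_{(X,Z)\in\cD}\ \min_{W}\ F(X,Z)+\big\|\Xi|X|+W\Gamma^TX-Z\big\|,\label{aux}
\end{align}
where $W$ ranges over the $p\times C$ contractions. For a nonempty closed set $\cS\subseteq\cD$, not necessarily convex, let $\phi_\cS$ be given by \eqref{aux} with $\cS$ in place of $\cD$.

\begin{theorem}[Matrix-valued comparison]\label{t:comp}
Let $0<\epsilon<1$, $L=\log((n+p+C+\zeta)/\epsilon)$ and
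\[
\cE=C\sqrt L+\big(C\sqrt L\,(\sqrt p+\zeta)\big)^{1/2}.
\]
\begin{itemize}
\item[(i)] With probability at least $1-\epsilon$, both $\Phi(A)$ and $\phi(\Gamma,\Xi)$ are within $O(\cE)$ of $\E\phi$.
\item[(ii)] If $\E\phi_\cS-\E\phi\gtrsim\cE$, then with probability at least $1-\epsilon$ the objective in \eqref{primary} is at most $\Phi(A)+O(\cE)$ at some point of $\cD\setminus\cS$.
\end{itemize}
\end{theorem}

Part (ii) locates the minimizer of a strongly convex problem. The three theorems are proved in \S\ref{s:proofs}. In min--max form, part (i) reads as follows. The error should be compared with the size $\sqrt{n+p}$ of the bilinear term.

\begin{corollary}[Min--max form]
Let $\mathcal X\subset\R^{n\times C}$ and $\mathcal Y\subset\R^{p\times C}$ be nonempty compact convex subsets of the unit balls, and let $\psi$ be continuous and convex--concave on $\mathcal X\times\mathcal Y$. Let $L$ be as in \eqref{size}. With probability at least $1-\epsilon$, the quantities
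\[
\min_{X\in\mathcal X}\max_{Y\in\mathcal Y}\ \ip Y{AX}+\psi(X,Y)
\quad\text{and}\quad
\min_{X\in\mathcal X}\max_{Y\in\mathcal Y}\ \ip Y{\Xi|X|}-\|YX^T\Gamma\|_*+\psi(X,Y)
\]
differ by $O\big(C\sqrt L+\sqrt C\,((n+p)L)^{1/4}\big)$.
\end{corollary}

\begin{proof}
The function $F(X,Z)=\max_{Y\in\mathcal Y}\ip YZ+\psi(X,Y)$ is convex, and is $1$-Lipschitz in $Z$. Take $\cD=\mathcal X\times\{\|Z\|\le\zeta\}$, with $\zeta$ a large multiple of $\sqrt{n+p+C+L}$. By (G2) we may assume that $\|A\|_\op\le\zeta$ and $\|\Xi\|_\op+\|\Gamma\|_\op\le\zeta$. The minima over $Z$ in \eqref{primary} and \eqref{aux} are then attained where the norm vanishes. Exchanging $\min_W$ and $\max_Y$ gives the stated form.
\end{proof}

The next bound suffices for our applications. Let $g\in\R^N$ be Gaussian, $r=\Pi_{K_0}g$ and $\delta_1=\E\|r\|^2$. Thus $\delta_1$ is the single-sensor threshold.

\begin{corollary}[Jointly isometric profiles]\label{c:iso}
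Suppose that $\sum_cH_c^TH_c=I$ and $K_0\neq\{0\}$. In either sampling scenario, let
\[
S=\E\,(\cH r)^T\cH r,\qquad B=\E\,(\cH g)^T\cH r .
\]
Then $\tr S=\tr B=\delta_1$ and $\sigma_{\min}(B)^2/\|S\|_\op\le\delta(K)\le\|S\|_\op$. In particular, if $CS/\delta_1$ and $CB/\delta_1$ are within $\theta<1$ of $I$ in operator norm, then
\begin{equation}\label{gain}
\big|\,C\delta(K)/\delta_1-1\,\big|\le3\theta .
\end{equation}
\end{corollary}

\begin{proof}
The map $\cH$ is an isometry and $\ip gr=\|r\|^2$, which gives the traces. We may take $g=\cH^*\Gamma$, so that $X=\cH r$ equals $\Pi_K\Gamma$. For $X'\in K$ we have $\ip\Gamma{X'}\le\ip X{X'}\le\|XP^{1/2}\|\,\|X'P^{-1/2}\|$. Hence $\E w_{I,P}^2\le\tr(SP)\le\|S\|_\op$. Since $\E(\Gamma\,|\,g)=\cH g$, we have $B(X)=B$, and the lower bound follows from Theorem \ref{t:dual}. Finally, $(1-\theta)^2/(1+\theta)\ge1-3\theta$.
\end{proof}

\section{Distinct sampling}

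\begin{corollary}[Threshold for distinct sampling]\label{c:distinct}
Suppose that $K_0\ne\{0\}$ and let $\gamma_1,\ldots,\gamma_C\in\R^n$ be independent Gaussian vectors. For distinct sampling,
\[
\sqrt{\delta(K)}=\sup_z\ \min_c\ \frac{\E\ip{\gamma_c}{H_cz}}{(\E\|H_cz\|^2)^{1/2}} .
\]
The supremum is over random $z\in K_0$ with $0<\E\|z\|^2<\infty$, and indices $c$ with zero denominator are omitted.
\end{corollary}

\begin{proof}
Split $\Gamma$ into blocks $\Gamma_1,\ldots,\Gamma_C\in\R^{n\times C}$. For $X=\cH z$, the matrix $S(X)$ is diagonal with entries $\E\|H_cz\|^2$, and column $c$ of $B(X)$ is $b_c=\E\,\Gamma_c^TH_cz$. Condition \eqref{witness} implies $\|b_c\|^2\ge q\,\E\|H_cz\|^2$. Taking $\gamma_c=\Gamma_cb_c/\|b_c\|$, with any unit vector in place of $b_c/\|b_c\|$ if $b_c=0$, makes every ratio at least $\sqrt q$. Conversely, suppose that every ratio is at least $\sqrt q$. Let $\gamma_c$ be column $c$ of $\Gamma_c$ and draw all other entries of $\Gamma$ independently. Then $B(X)$ is diagonal and \eqref{witness} holds. Now apply Theorem \ref{t:dual}.
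\end{proof}

\begin{example}[Orthogonal profiles]\label{e:orth}
If each $\sqrt C\,H_c$ is orthogonal, then $S=B=(\delta_1/C)I$ in Corollary \ref{c:iso}. Hence $\delta(K)=\delta_1/C$, as it must, since the stacked measurement matrix is a multiple of a Gaussian matrix.
\end{example}

\section{Identical sampling}

\subsection{The case of diagonal sensor profile matrices}

Let $n=N$ and let the $H_c$ be diagonal. Write $h_j=((H_1)_{jj},\ldots,(H_C)_{jj})^T\in\R^C$ for the sensitivities at position $j$, so that row $j$ of $\cH z$ is $z_jh_j^T$. For $f=\|\cdot\|_1$ and $x\ne0$, the polar of $K_0$ is generated by the subdifferential of $f$ at $x$. Definition \ref{d:dim} therefore becomes
\[
\delta(K)=\inf_T\sup_P\ \E\min_{\lambda\ge0}\sum_{j=1}^N\frac{\dist\big(\|Th_j\|\,g_j,\ \lambda J_j\big)^2}{\|P^{-1/2}Th_j\|^2},
\]
where $J_j=\{\sgn x_j\}$ if $x_j\ne0$ and $J_j=[-1,1]$ otherwise. This is the threshold of basis pursuit for arbitrary diagonal profiles.

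We next show that weights yield the full $C$-fold gain. Call the profiles \emph{in general position} if $N\ge C$ and any $C$ of the $h_j$ are linearly independent. By Forster's theorem \cite{Forster}, there is then an invertible matrix $T$ such that
\begin{equation}\label{forster}
\sum_{j=1}^Nu_ju_j^T=\frac NC\,I,\qquad u_j=\frac{Th_j}{\|Th_j\|}.
\end{equation}
Let $\delta_1(s,N)$ denote the single-sensor threshold of the unweighted $\ell^1$-norm at a vector with $s$ nonzero entries. If $s/N\to\rho\in(0,1)$, then $\delta_1(s,N)/N$ tends to the Donoho--Tanner value \cite{ALMT}
\[
\Psi(\rho)=\min_{\lambda\ge0}\big\{\rho(1+\lambda^2)+(1-\rho)\,\E(|g_1|-\lambda)_+^2\big\}.
\]

\begin{corollary}[Exact $C$-fold gain for diagonal profiles]\label{c:diag}
Let the profiles be diagonal and in general position, and let $f(z)=\sum_j\|Th_j\|\,|z_j|$ with $T$ as in \eqref{forster}. Let $x$ have a uniformly random support $\Delta$ of size $0<s<N$ and arbitrary nonzero values on it, chosen independently of $A$. For $0<\theta<1$, \eqref{gain} holds with $\delta_1=\delta_1(s,N)$, with probability at least
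\[
1-\frac{2C^2}{\theta^2\min\{s,N-s\}} .
\]
In particular, let $C$ be fixed, $s/N\to\rho\in(0,1)$ and $m/N\to\mu\in(0,\infty)$. The probability that $x$ is the unique solution of \eqref{alg} tends to one if $\mu>\Psi(\rho)$ and to zero if $\mu<\Psi(\rho)$, uniformly over the profiles.
\end{corollary}

\begin{proof}
Replace $z_j$ by $\|Th_j\|z_j$ and multiply $K$ on the right by $T^T$. This leaves $\delta(K)$ unchanged and reduces the problem to the unweighted norm with the jointly isometric profiles $u_j$.

The cone $K_0$ is now invariant under the signed permutations that fix $\sgn x$. Hence $\E r_j^2$ and $\E g_jr_j$ are constant on $\Delta$ and constant on its complement. They are nonnegative, since $\E g_jr_j=\E\,\partial_jr_j$ and projections onto convex sets are monotone. Thus $S$ and $B$ are nonnegative combinations of $\sum_{j\in\Delta}u_ju_j^T$ and $\sum_{j\notin\Delta}u_ju_j^T$, each with trace $\delta_1$. Sampling without replacement has no larger variance than sampling with replacement, so \eqref{forster} gives
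\[
\E\Big\|\frac Cs\sum_{j\in\Delta}u_ju_j^T-I\Big\|^2\le\frac{C^2}s ,
\]
and likewise for the complement. Markov's inequality and Corollary \ref{c:iso} give the first claim. The second follows from Theorem \ref{t:main} with $\epsilon=1/N$.
\end{proof}

No condition number appears in this result. The profiles may be arbitrarily smooth and arbitrarily close to one another. Their conditioning does affect the robustness constant $\kappa$.

\subsection{The case of circulant sensor profile matrices}

Let $\cF$ be the unitary discrete Fourier transform and $H_c=C^{-1/2}\cF^*\Lambda_c\cF$, with $\Lambda_c$ diagonal. We take the diagonal entries to be independent and uniform on the unit circle, subject to the conjugate symmetry that makes $H_c$ real. At self-conjugate frequencies they are random signs. This is the real form of the profiles used in \cite[\S5]{CA}.

\begin{corollary}[Exact $C$-fold gain for circulant profiles]\label{c:circ}
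Let $f=\|\cdot\|_1$, let $x$ have $s\ge1$ nonzero entries, and put $\nu=\|\cF\sgn x\|_\infty^2/s$. For $0<\theta<1$, \eqref{gain} holds with probability at least $1-2C^2\theta^{-2}(\delta_1^{-1}+\nu)$ over the profiles.
\end{corollary}

One always has $\nu\le s/N$, and for random signs $\nu=O(N^{-1}\log N)$ with high probability. When $\delta_1\to\infty$ and $\nu\to0$, identical sampling therefore has asymptotically the same threshold as distinct sampling (Example \ref{e:orth}).

\begin{proof}
The entries of $S$ and $B$ are $\tr(H_c^TH_dM)$, with $M=\E rr^T$ and $M=\E rg^T$ respectively. The second matrix is the expected Jacobian of $\Pi_{K_0}$, so it is symmetric and lies between $0$ and $I$. For the first, the covariance of $r$ is at most $I$ by (G1), and by symmetry $\E r$ is a multiple of $\sgn x$ with $\|\E r\|^2\le\delta_1$. In both cases the diagonal entries $M_\omega$ of $\cF M\cF^*$ lie in $[0,1+\nu\delta_1]$ and sum to $\delta_1$.

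The diagonal entries of $S$ and $B$ equal $\delta_1/C$. For $c\ne d$, the random variables $\overline{(\Lambda_c)_{\omega\omega}}(\Lambda_d)_{\omega\omega}$ are orthonormal, so
\[
\E\,\big|C\tr(H_c^TH_dM)\big|^2=\sum_\omega M_\omega^2\le\delta_1(1+\nu\delta_1).
\]
Sum over $c\neq d$, then apply Markov's inequality and Corollary \ref{c:iso}.
\end{proof}

\begin{example}[Multiple measurement vectors]
Let the signal be an $n\times C$ matrix, let $H_c$ extract column $c$, and let $f$ be the sum of the Euclidean norms of the rows. Let $u_j$, $j\in\Delta$, be the directions of the nonzero rows. The descent cone is invariant under orthogonal maps of a row that fix its direction, and after aligning these directions it is invariant under permutations of $\Delta$. So $S$ and $B$ are combinations of $I$ and $\sum_{j\in\Delta}u_ju_j^T$. If the $u_j$ form a tight frame, then $\delta(K)=\delta_1/C$ exactly. One matrix applied to all columns then has the same threshold, in total measurements, as a dense Gaussian matrix acting on the whole array.
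\end{example}

\section{Proofs of the main theorems}\label{s:proofs}

Each proof intersects a bounded number of events of probability at least $1-\epsilon$. This is harmless, since dividing $\epsilon$ by a constant changes $L$ by at most a constant factor.

\subsection{Technical lemmas}

Consider a procedure that chooses orthonormal vectors $u_1,\ldots,u_k\in\R^n$ and orthonormal vectors $v_1,\ldots,v_k\in\R^p$, interleaved in a fixed order. After choosing $u_i$ it observes $Au_i$, and after choosing $v_j$ it observes $A^Tv_j$. Each choice is a measurable function of the earlier observations. We assume $k\le n$, and set $v_j=0$ for $j>p$. Let $U$ and $V$ be the matrices with these columns.

\begin{lemma}[Adaptive queries]\label{l:query}
Let $A$ be Gaussian. On an enlarged probability space there are Gaussian matrices $\tG\in\R^{n\times k}$, $\tX\in\R^{p\times k}$ and $M\in\R^{k\times k}$, with $\tG$ and $\tX$ independent, such that
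\begin{align}
AX&=\tX U^TX+V\tG^TX-VMU^TX&&\text{whenever }X=UU^TX,\label{AX}\\
A^TY&=\tG V^TY+U\tX^TY-UM^TV^TY&&\text{whenever }Y=VV^TY.\label{AY}
\end{align}
Moreover, column $i$ of $\tX$ differs from $Au_i$ by a combination of the $v_j$ chosen before $u_i$.
\end{lemma}

\begin{proof}
Draw $M$ independently of $A$. Write $j\prec i$ if $v_j$ is chosen before $u_i$, and $i\prec j$ otherwise. Define the columns of $\tX$ and $\tG$ by
\[
\xi_i=Au_i+\sum_{j\prec i}(M_{ji}-v_j^TAu_i)\,v_j,\qquad
\gamma_j=A^Tv_j+\sum_{i\prec j}(M_{ji}-v_j^TAu_i)\,u_i .
\]
If $v_j=0$, let $\gamma_j$ instead be an independent Gaussian vector.

By induction, conditionally on the observations so far, the compression of $A$ to the orthogonal complements of the vectors chosen so far is Gaussian. Each entry of $M$ is used at most once. Hence every new column $\xi_i$ or $\gamma_j$ is Gaussian conditionally on the past, and $\tG,\tX$ are independent Gaussian matrices.

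By construction,
\[
(I-VV^T)AU=(I-VV^T)\tX,\qquad (I-UU^T)A^Tv_j=(I-UU^T)\gamma_j\quad(v_j\ne0).
\]
Let $v_j\ne0$. If $j\prec i$, then $v_j^T\xi_i=M_{ji}$ and $\gamma_j^Tu_i=v_j^TAu_i$. If $i\prec j$, these two values are interchanged. In both cases $v_j^TAu_i=v_j^T\xi_i+\gamma_j^Tu_i-M_{ji}$. Together these identities give \eqref{AX} and \eqref{AY}.
\end{proof}

\begin{lemma}[Uniformity over frames]\label{l:frames}
Let $\chi:\R^{n\times C}\times\R^{p\times C}\to\R$ be $2$-Lipschitz. Let $\tG,\tX$ be independent Gaussian matrices with $k\ge C$ columns, and put $L'=\log((n+p+k)/\epsilon)$. With probability at least $1-\epsilon$,
\[
\sup_{O_1,O_2\in\cO(k,C)}\big|\chi(\tG O_1,\tX O_2)-\E\chi(\Gamma,\Xi)\big|\lesssim\sqrt{kCL'} .
\]
\end{lemma}

\begin{proof}
For fixed $O_1,O_2$, the pair $(\tG O_1,\tX O_2)$ has the law of $(\Gamma,\Xi)$. The set $\cO(k,C)$ has a net of mesh $(n+p+k+L')^{-1/2}$ and cardinality $\exp(O(kCL'))$. Apply (G1) and a union bound over pairs from this net. By (G2), passing to the nearest pair changes $\chi$ by $O(1)$.
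\end{proof}

The last lemma is a crude escape theorem. It will turn approximate statements into exact ones at the cost of a few rows. For a closed convex cone $K$ of matrices with $C$ columns, put
\[
h_K(G)=\sup\{\ip GX:X\in K,\ \|X\|\le1\}=\dist(G,K^\circ).
\]

\begin{lemma}[Narrow cones]\label{l:narrow}
Let $G$ be Gaussian and $h=\E h_K(G)$. If $A'$ is Gaussian with $k\gtrsim Ch^2+C^2+\log(1/\epsilon)$ rows, then with probability at least $1-\epsilon$ no nonzero $X\in K$ satisfies $A'X=0$.
\end{lemma}

\begin{proof}
We may assume $K\neq\{0\}$. Let $\mathcal U$ be the compact set of vectors $Xv/\|Xv\|$ with $X\in K$, $\|X\|=\|v\|=1$ and $\|Xv\|\ge C^{-1/2}$. The column space of every nonzero $X\in K$ meets $\mathcal U$. Let $\mathcal N$ be a $\frac12$-net of the unit sphere of $\R^C$ with at most $5^C$ points. Then
\[
\sup_{u\in\mathcal U}\ip gu\le\sqrt C\sup_{X\in K,\ \|X\|\le1}\|X^Tg\|\le2\sqrt C\max_{v\in\mathcal N}h_K(gv^T).
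\]
For Gaussian $g$, the matrix $gv^T$ has the law of $\E(G\,|\,Gv)$. Hence $\E h_K(gv^T)\le h$ by Jensen's inequality. By (G1), the right-hand side has expectation $O(\sqrt C\,h+C)$. Now apply (G3).
\end{proof}

\subsection{Proof of Theorem \ref{t:comp}}\label{ss:comp}

We construct nearly optimal primal and dual points from a small number of queries to $A$. Through Lemma \ref{l:query}, the primal point bounds $\Phi(A)$ from below and the dual point bounds it from above.

\subsubsection{Setup}

Set
\[
\tau=\Big\lceil\frac{\sqrt p+\zeta}{C\sqrt L}\Big\rceil,\qquad k=\tau C,\qquad a=\sqrt p+\sqrt k+4\sqrt L .
\]
Then $(a+\zeta)/\sqrt\tau$ and $\sqrt{kCL}$ are both $O(\cE)$, and $L'\lesssim L$ in Lemma \ref{l:frames}. We may assume $n\ge k$, since appending zero rows to $X$ changes neither problem. The functions $\phi$ and $\phi_\cS$ are $2$-Lipschitz. In particular, the assertion about $\phi(\Gamma,\Xi)$ in (i) follows from (G1).

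\subsubsection{Solving the problem with few queries}

Let $\Pi_t$ be the orthogonal projection onto the span of $v_1,\ldots,v_{tC}$, with $\Pi_0=0$, and put
\[
\Phi_t=\min_{(X,Z)\in\cD}F(X,Z)+\|\Pi_t(AX-Z)\| .
\]
Then $\Phi_0\le\cdots\le\Phi_\tau\le\Phi(A)$. In round $t=1,\ldots,\tau$ we do the following.
\begin{enumerate}
\item Let $(X_t,Z_t)$ be the minimizer of least norm for $\Phi_{t-1}$. It depends only on $\Pi_{t-1}A$, which has been observed.
\item Choose $C$ new vectors $u_i$ so that the $u_i$ chosen so far span a space containing the columns of $X_t$. This reveals $R_t=(I-\Pi_{t-1})(AX_t-Z_t)$.
\item Choose $C$ new vectors $v_j$ so that $\Pi_tR_t=R_t$.
\end{enumerate}
Apply Lemma \ref{l:query}. By (G2) we may assume that $\|\tX\|_\op\le a$ and $\|M\|_\op\lesssim\sqrt{k+L}\lesssim\cE$. The last assertion of that lemma gives $(I-\Pi_{t-1})AX_t=(I-\Pi_{t-1})\tX U^TX_t$, so $\|R_t\|\le a+\zeta$.

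Since $R_t=(\Pi_t-\Pi_{t-1})R_t$, the $R_t$ are mutually orthogonal. Let $(\bar X,\bar Z)\in\cD$ be the average of the $(X_t,Z_t)$. By convexity,
\begin{equation}\label{nearopt}
\Phi(A)\le F(\bar X,\bar Z)+\|A\bar X-\bar Z\|
\le\frac1\tau\sum_{t=1}^\tau\Phi_{t-1}+\Big\|\frac1\tau\sum_{t=1}^\tau R_t\Big\|
\le\Phi_\tau+O(\cE).
\end{equation}

\subsubsection{The lower bound}

Write $U^T\bar X=O_2|\bar X|$ with $O_2\in\cO(k,C)$. Choose $O_1\in\cO(k,C)$ whose range contains the columns of $\tG^T\bar X$. By \eqref{AX},
\[
\big\|A\bar X-(\tX O_2)|\bar X|-(VO_1)(\tG O_1)^T\bar X\big\|\le\|M\|_\op .
\]
Since $VO_1$ is a contraction, \eqref{nearopt} gives $\phi(\tG O_1,\tX O_2)\le\Phi(A)+O(\cE)$. Lemma \ref{l:frames} now yields $\E\phi\le\Phi(A)+O(\cE)$. The same argument shows that
\begin{equation}\label{inS}
(\bar X,\bar Z)\in\cS\quad\Longrightarrow\quad\E\phi_\cS\le\Phi(A)+O(\cE).
\end{equation}

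\subsubsection{The upper bound}

We first fix deterministic values for $|X|$ and $\Gamma^TX$ in \eqref{aux}. For $R,B\in\R^{C\times C}$ with $\|R\|\le1$, define the $2$-Lipschitz function
\[
\phi_{R,B}(\Gamma,\Xi)=\min_{(X,Z)\in\cD}\min_W\ F(X,Z)+\|\Xi R+WB-Z\|+a\big\||X|-R\big\|+\|\Gamma^TX-B\| .
\]
Let $R$ range over a $1/a$-net of the unit ball, and $B$ over a $1$-net of the ball of radius $b=\sqrt n+\sqrt C+4\sqrt L$. There are $\exp(O(C^2L))$ such pairs. If $\|\Xi\|_\op\le a$ and $\|\Gamma\|_\op\le b$, then rounding $|X|$ and $\Gamma^TX$ at a minimizer of \eqref{aux} gives a pair with $\phi_{R,B}\le\phi+4$. By (G1) and (G2), with positive probability these two norm bounds hold and $\phi$ and all the $\phi_{R,B}$ are within $O(C\sqrt L)$ of their means. Hence there is a deterministic pair $(R,B)$ with
\begin{equation}\label{pin}
\E\phi_{R,B}\le\E\phi+O(\cE).
\end{equation}

By the minimax theorem, there is a $Y=\Pi_\tau Y$ with $\|Y\|\le1$ such that $\Phi_\tau\le F(X,Z)+\ip Y{AX-Z}$ for all $(X,Z)\in\cD$. Using \eqref{AY}, we obtain
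\begin{equation}\label{cert}
\Phi_\tau\le F(X,Z)-\ip YZ+\ip{V^TY}{\tG^TX}+\ip{\tX^TY}{U^TX}+\|M\|_\op .
\end{equation}
We bound the last two inner products using frames that do not depend on $(X,Z)$.

For the first, write $V^TY=O|Y|$ with $O\in\cO(k,C)$. Choose an orthogonal $Q\in\R^{C\times C}$ with $\ip{Q^T|Y|}B=-\||Y|B^T\|_*=-\|YB^T\|_*$, and put $O_1=OQ$. For every contraction $W$,
\begin{align*}
\ip{V^TY}{\tG^TX}=\ip{Q^T|Y|}{(\tG O_1)^TX}
&\le-\|YB^T\|_*+\|(\tG O_1)^TX-B\|\\
&\le\ip Y{WB}+\|(\tG O_1)^TX-B\| .
\end{align*}
For the second, choose $O_2\in\cO(k,C)$ with $\ip Y{\tX O_2R}=\|\tX^TYR^T\|_*$. Since $U^TX$ is a contraction times $|X|$,
\[
\ip{\tX^TY}{U^TX}\le\big\|\tX^TY|X|\big\|_*\le\ip Y{\tX O_2R}+a\big\||X|-R\big\| .
\]
Insert both bounds into \eqref{cert}, use $\|Y\|\le1$, and minimize over $(X,Z)$ and $W$. This gives
\[
\Phi_\tau\le\phi_{R,B}(\tG O_1,\tX O_2)+O(\cE).
\]
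Together with \eqref{nearopt}, Lemma \ref{l:frames} and \eqref{pin}, it yields $\Phi(A)\le\E\phi+O(\cE)$. This proves (i). Under the hypothesis of (ii), \eqref{inS} now shows that $(\bar X,\bar Z)\notin\cS$, and \eqref{nearopt} completes the proof. \qed

\subsection{Proof of Theorem \ref{t:dual}}

\subsubsection{Condition \eqref{witness} implies $\delta(K)\ge q$}

Condition \eqref{witness} is preserved when $X$ is replaced by $XT$ with $T$ invertible. So it suffices to show that $\sup_P\E w_{I,P}^2\ge q$. Write $S=S(X)$, $B=B(X)$ and $\sigma=\tr S^{1/2}>0$. Choose an orthogonal $Q$ with $\E\ip{\Gamma Q}X=\|B\|_*$. Since $\|B\|_*\ge\sqrt q\,\sigma$ and $\Gamma Q$ is Gaussian, the Cauchy--Schwarz inequality gives
\[
\sqrt q\,\sigma\le(\E w_{I,P}^2)^{1/2}\,(\tr SP^{-1})^{1/2}.
\]
For $P=(S^{1/2}+\eta I)/(\sigma+C\eta)$ we have $\tr SP^{-1}\le\sigma(\sigma+C\eta)$. Let $\eta\downarrow0$.

\subsubsection{Every $0<q<\delta(K)$ satisfies \eqref{witness}}

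Let $G$ be an independent copy of $\Gamma$. Let $\cK$ be the closed convex cone of square-integrable $K$-valued functions of $(G,\Gamma)$, with norm $\|X\|_{L^2}=(\E\|X\|^2)^{1/2}$. For $T\in\R^{C\times C}$, define
\[
J(X,T)=\E\ip GX+\ip{B(X)}T-\sqrt q\,\|TS(X)^{1/2}\|_*-\tfrac12\|X\|_{L^2}^2,\qquad J(T)=\max_{X\in\cK}J(X,T)\ge0 .
\]
The quantity $\|TS(X)^{1/2}\|_*$ is the nuclear norm of the map $v\mapsto XT^Tv$ from $\R^C$ into $L^2$, so it is a continuous seminorm in $X$. Thus $J(\cdot,T)$ is strongly concave and has a unique maximizer $X_T$. These maximizers are bounded for bounded $T$, and $J(X,\cdot)$ is Lipschitz uniformly over bounded $X$. It follows that $J(T)$ and $X_T$ are continuous in $T$.

\smallskip\noindent\emph{The infimum of $J(T)$ is positive.}
Suppose that $J(T)\le\eta^2/2$. Optimizing over positive multiples of $X$ gives
\[
\E\ip{G+\Gamma T}X\le\sqrt q\,\|TS(X)^{1/2}\|_*+\eta\|X\|_{L^2},\qquad X\in\cK .
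\]
Let $T_1=(I+T^TT)^{1/2}$. Then $\Gamma_1=(G+\Gamma T)T_1^{-1}$ is Gaussian, and $TT_1^{-1}$ and $T_1^{-1}$ are contractions. Hence, for invertible $P\in\cP$,
\[
\E\ip{\Gamma_1}{XT_1}\le(\sqrt q+\eta)\|T_1S(X)^{1/2}\|_*\le(\sqrt q+\eta)\|XT_1P^{-1/2}\|_{L^2}.
\]
Take $X$ to be $w_{T_1,P}(\Gamma_1)$ times a maximizer in the definition of that quantity. This gives $\E w_{T_1,P}^2\le(\sqrt q+\eta)^2$ for every $P$, and so $\eta\ge\sqrt{\delta(K)}-\sqrt q$. Therefore $J_0=\inf_TJ(T)>0$.

\smallskip\noindent\emph{A stationary point.}
The infimum need not be attained, so we add a barrier. For $0<\eta<1$, let $T$ minimize
\[
J(T)+\eta\big(\tfrac12\|T\|^2-\log|\det T|\big)
\]
over invertible matrices. The bracket is at least $\|T\|^2/4$ and has compact sublevel sets. Hence a minimizer exists, and comparison with $T=I$ shows that $\eta T\to0$ as $\eta\to0$.

Write $X=X_T$, $S=S(X)$ and $B=B(X)$. Fix $E\in\R^{C\times C}$. For $t>0$ let $X_t=X_{T+tE}$, $S_t=S(X_t)$ and $D_t=(TS_tT^T)^{1/2}$. Write $TS_t^{1/2}=D_tQ_t$ with $Q_t$ orthogonal. Then $Q_tS_t^{1/2}=D_tT^{-T}$, so
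\[
\|(T+tE)S_t^{1/2}\|_*\ge\ip{Q_t}{(T+tE)S_t^{1/2}}=\|TS_t^{1/2}\|_*+t\ip{D_tT^{-T}}E .
\]
Since $J(X_t,T)\le J(T)$, it follows that
\[
J(T+tE)\le J(T)+t\ip{B(X_t)-\sqrt q\,D_tT^{-T}}E .
\]
Let $t\downarrow0$ and use the minimality of $T$. As $E$ is arbitrary, we obtain
\begin{equation}\label{stat}
B+\eta T=(\sqrt q\,D+\eta I)\,T^{-T},\qquad D=(TST^T)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{approxw}
(B+\eta T)^T(B+\eta T)\succeq q\,T^{-1}D^2T^{-T}=qS .
\end{equation}

\smallskip\noindent\emph{Passage to the limit.}
The inner product of \eqref{stat} with $T$ gives $\ip BT-\sqrt q\tr D\le\eta C$. Hence
\[
J_0\le J(X,T)\le\E\ip GX+\eta C-\tfrac12\|X\|_{L^2}^2 .
\]
Thus $X$ stays bounded in $L^2$ as $\eta\to0$. Let $X_*\in\cK$ be a weak limit point. It satisfies $\E\ip G{X_*}\ge J_0$, so it is nonzero. The map $B(\cdot)$ is weakly continuous, and $v^TS(\cdot)v$ is weakly lower semicontinuous for each $v$. Therefore \eqref{approxw} gives \eqref{witness} for $X_*$. Finally, $q=0$ always satisfies \eqref{witness}. \qed

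\subsection{Proof of Theorem \ref{t:main}}

We apply Theorem \ref{t:comp} twice, each time with $O(p)$ rows and $\zeta\lesssim\sqrt p$. By \eqref{size}, its error is then $\cE\lesssim\sqrt C\,(pL)^{1/4}$. Set
\[
h_0=C\theta^{-1/2}(pL)^{1/4}.
\]
Again by \eqref{size}, $\theta p/8$ rows suffice in Lemma \ref{l:narrow} for any cone with $h=O(h_0)$. Also, $C^{3/2}\sqrt{L/\theta}$ is at most a small constant times $\theta\sqrt p$.

\subsubsection{Success above the threshold}

Replacing $K$ by a suitable $KT$, we may assume that $\E w_{I,P}^2\le(1-\theta)p$ for all invertible $P\in\cP$. Consider the $1$-Lipschitz function
\[
w_*(\Gamma)=\sup\{\ip\Gamma X:X\in K,\ \|X\|_*\le1\}.
\]
We claim that
\begin{equation}\label{wstar}
\E w_*(\Gamma)\le\sqrt{(1-\theta)p}+O(C\sqrt L).
\end{equation}
To see this, take a $1/(Cp)$-net of $\cP$ with $\exp(O(C^2L))$ elements $P'$, and put $P=(P'+I/(Cp))/(1+1/p)\in\cP$. If $\|X\|_*=1$, then $|X|\in\cP$, so $|X|\preceq(1+1/p)P$ for one of these $P$. For that $P$,
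\[
\|XP^{-1/2}\|^2=\tr(|X|P^{-1}|X|)\le1+1/p .
\]
Thus $w_*\le\sqrt{1+1/p}\,\max_Pw_{I,P}$. Each $w_{I,P}$ is $1$-Lipschitz, so (G1) gives \eqref{wstar}.

Let $A'$ consist of the first $p'=\lceil(1-\theta/4)p\rceil$ rows of $A$. Let $G\in\R^{n\times C}$ be an independent Gaussian matrix and put $\lambda=2/\sqrt\theta$. Conditionally on $G$, apply Theorem \ref{t:comp} to $A'$ with
\[
\cD=\{(X,0):X\in K,\ \|X\|\le1\},\qquad F(X,0)=-\frac{\ip GX}{\lambda\sqrt C}.
\]
A matrix with $C$ columns satisfies $\sqrt C\,\|\cdot\|\ge\|\cdot\|_*$. Hence $\lambda\sqrt C$ times the objective in \eqref{aux} is at least
\begin{equation}\label{auxlow}
\lambda\,\sigma_{\min}(\Xi)\|X\|_*-\lambda\|\Gamma^TX\|_*-\ip GX .
\end{equation}
Now $\lambda\|\Gamma^TX\|_*+\ip GX=\ip{G+\lambda\Gamma Q}X$ for some orthogonal $Q$, and $G+\lambda\Gamma Q=\sqrt{1+\lambda^2}\,[G\,|\,\Gamma]\,O$ with $O\in\cO(2C,C)$. Apply Lemma \ref{l:frames} to $w_*$, and use \eqref{wstar} and (G2). With probability at least $1-\epsilon$, for all $X\in K$ the quantity \eqref{auxlow} is at least
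\[
\lambda\|X\|_*\Big(\sqrt{(1-\theta/4)p}-\sqrt{(1+\theta/4)(1-\theta)p}-O(C\sqrt L)\Big)\ge0 .
\]
So $\phi\ge0$, and Theorem \ref{t:comp} gives $\Phi(A')\ge-O(\cE)$.

For the cone $K'=\{X\in K:A'X=0\}$, this implies $h_{K'}(G)\lesssim\lambda\sqrt C\,\cE\lesssim h_0$. By (G1), applied conditionally on $A'$, we deduce that $\E_Gh_{K'}(G)\lesssim h_0$ with probability $1-O(\epsilon)$. At least $\theta p/8$ rows of $A$ remain, and they are independent of $K'$. Lemma \ref{l:narrow} now gives \eqref{event}.

\subsubsection{Failure below the threshold}

\noindent\emph{Normalization.}
Let $q=(1+\theta)p$. By Theorem \ref{t:dual}, some random $\hat X\in K$ satisfies \eqref{witness}. Its rows lie almost surely in the range of $S(\hat X)$, of dimension $C'\ge1$, say. It suffices to find a nonzero null element in the subcone of $K$ whose rows lie in this range.

Multiply that subcone on the right by a $C\times C'$ matrix $T$ with $T^TS(\hat X)T=I$. This map is injective on the subcone, and $AX=0$ if and only if $AXT=0$ there. Replace $\Gamma$ by $\Gamma O$, where $B(\hat X)T=O\,|B(\hat X)T|$ is a polar decomposition. After renaming $C'$ as $C$, we may therefore assume that
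\begin{equation}\label{normal}
S(\hat X)=I,\qquad B(\hat X)=B(\hat X)^T\succeq\sqrt q\,I .
\end{equation}

\smallskip\noindent\emph{From expectations to a typical $\Gamma$.}
Let $\eta=\theta/8$ and $\cP_\eta=(1-\eta)\cP+(\eta/C)I$. For $Q\in\cP$ and $P\in\cP_\eta$, define
\[
u_{Q,P}(\Gamma)=\sup\{\ip{\Gamma Q}X:X\in K,\ \|XP^{1/2}\|\le1\}.
\]
The constraint implies $\|X\|^2\le C/\eta$, so $u_{Q,P}$ is $\sqrt{C/\eta}$-Lipschitz. By \eqref{normal} we have $\E\|\hat XP^{1/2}\|^2=1$, and hence
\[
\sqrt q\le\E\ip{\Gamma Q}{\hat X}\le(\E u_{Q,P}^2)^{1/2}.
\]
By (G1), $\E u_{Q,P}\ge\sqrt q-\sqrt{C/\eta}$. As a function of $(Q,P)$, the quantity $u_{Q,P}(\Gamma)$ is $O((C/\eta)^{3/2}\|\Gamma\|)$-Lipschitz. A net with $\exp(O(C^2L))$ elements and (G1) therefore show that, with probability at least $1-\epsilon$,
\[
\inf_{Q,P}u_{Q,P}(\Gamma)\ge\beta,\qquad\beta=\sqrt q-O\big(C^{3/2}\sqrt{L/\theta}\big)>0 .
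\]

Consider $2\ip{\Gamma Q}X-\beta\|XP^{1/2}\|^2$ on the compact convex set $\{X\in K:\|X\|^2\le C/\eta\}$. It is concave in $X$ and linear in $(Q,P)$, and for each $(Q,P)$ its maximum is at least $\beta$. By the minimax theorem, a single $X$, necessarily nonzero, makes it at least $\beta$ for all $(Q,P)$. Put $t=\max_{P\in\cP_\eta}\|XP^{1/2}\|$, so that $t\ge\sqrt{1-\eta}\,\|X\|_\op$. Then
\[
\sigma_{\min}(\Gamma^TX)\ge\min_{Q\in\cP}\ip{\Gamma Q}X\ge\beta(1+t^2)/2\ge\beta t .
\]
After rescaling, and since $(1-\eta)(1+\theta)\ge1+3\theta/4$, we have found $X\in K$ with
\begin{equation}\label{typical}
\|X\|_\op=1,\qquad\sigma_{\min}(\Gamma^TX)\ge\sqrt{(1+3\theta/4)p}-O\big(C^{3/2}\sqrt{L/\theta}\big).
\end{equation}

\smallskip\noindent\emph{Approximate surjectivity.}
Let $p'=\lfloor(1+\theta/4)p\rfloor$. Let $A'\in\R^{p'\times n}$ and $G,\Xi\in\R^{p'\times C}$ be Gaussian, independent of each other and of $\Gamma$, and put $\lambda=\sqrt\theta/2$. By (G2) and \eqref{typical}, with probability $1-O(\epsilon)$,
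\[
\big\|\lambda G-\Xi|X|\big\|_\op\le\sqrt{1+\lambda^2}\,\big\|[G\,|\,\Xi]\big\|_\op\le(1+\theta/4)\sqrt p+O(\sqrt{C+L})\le\sigma_{\min}(\Gamma^TX).
\]
Thus $W=(\lambda G-\Xi|X|)(\Gamma^TX)^{-1}$ is a contraction, and $\Xi|X|+W\Gamma^TX=\lambda G$.

Conditionally on $G$, apply Theorem \ref{t:comp} to $A'$ with $F=0$ and
\[
\cD=\{(X',\lambda G/\sqrt C):X'\in K,\ \|X'\|\le1\}.
\]
Here $\zeta\lesssim\sqrt p$ by (G2). The point $X'=X/\sqrt C$ shows that $\phi=0$, so $\Phi(A')\lesssim\cE$. Let $K'=(A'K)^\circ\subseteq\R^{p'\times C}$. Then
\[
h_{K'}(G)=\dist(G,A'K)\lesssim\sqrt C\,\cE/\lambda\lesssim h_0 .
\]
As before, (G1) gives $\E_Gh_{K'}(G)\lesssim h_0$ with probability $1-O(\epsilon)$.

\smallskip\noindent\emph{Exact surjectivity.}
Take an independent Gaussian matrix with $p'$ columns and $p'-p-1\ge\theta p/8$ rows, and let $O\in\cO(p',p+1)$ be a basis of its kernel. By Lemma \ref{l:narrow}, with probability $1-O(\epsilon)$ there is no $Y\neq0$ with $OY\in K'$.

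The matrix $A''=O^TA'$ is Gaussian of size $(p+1)\times n$, and $(A''K)^\circ=\{Y:OY\in K'\}=\{0\}$. So the convex cone $A''K$ is dense in $\R^{(p+1)\times C}$, and therefore equals it. Choose $X\in K$ such that the first $p$ rows of $A''X$ vanish and the last does not. The first $p$ rows of $A''$ have the law of $A$, and they annihilate the nonzero matrix $X\in K$. \qed

\section{Conclusions and challenges}

For Gaussian sensing, the number of measurements required per sensor is the matrix statistical dimension of the lifted descent cone. This holds for both sampling scenarios and every convex regularizer, and it needs no isometry condition on the profiles. In the cases computed in \S4, sharing one sensing matrix costs nothing to leading order.

The results have three limitations. First, they concern real Gaussian sensing matrices. Complex signals and profiles can be treated by separating real and imaginary parts, which gives $2C$ columns, but the Fourier sampling of parallel MRI is not covered. Second, we do not expect the condition $p\gtrsim\theta^{-4}C^6L$ to be sharp. It gives a window of order $p^{3/4}$ up to a logarithmic factor, whereas for $C=1$ the window is of order at most $p^{1/2}$. Third, the guarantees are for a fixed signal, and we have not computed the robustness constant. Theorem \ref{t:comp} applies to noisy problems, and a natural next step is to use it to find how the reconstruction error depends on the conditioning of the profiles.

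\end{document}
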